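# A sliding proof of the uniform estimate for the parabolic complex Monge–Ampère equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of J. Han's time-independent $L^\infty$ estimate for the parabolic complex Monge–Ampère equation under a Hörmander–Tian inequality. The minimum of the solution over time is an elliptic supersolution, and a second copy of the same flow, started below it, produces a barrier. The proof uses no solution of a stationary Monge–Ampère equation, no previously known $L^\infty$ estimate, and no pluripotential theory. The same minimum principle gives Han's diameter and volume bounds for degenerating Calabi–Yau manifolds without Green functions.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$. Write $dd^c=i\partial\bar\partial$ and
$$
\omega_u=\omega+dd^cu,\qquad \mathcal H=\{u\in C^\infty(X):\omega_u>0\},\qquad \mathrm{MA}(u)=\frac{\omega_u^n}{\int_X\omega^n}.
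$$
Volume forms are smooth and strictly positive, and we identify them with measures. The *flow of a volume form* $\sigma$ is the equation
$$
\mathrm{MA}(v_t)=e^{\dot v_t}\sigma,\qquad v_t\in\mathcal H .
$$
The pair $(\omega,\mu)$ satisfies the *Hörmander–Tian inequality* with constants $\alpha,A>0$ if
$$
\int_X e^{\alpha(\sup u-u)}\,d\mu\le A\qquad\text{for all }u\in \mathrm{PSH}(X,\omega). \tag{HT}
$$
For $p>n$, put $c_{n,p}=2/(1-2^{n/p-1})$.

**Theorem 1.** *Let $\mu$ and $\nu=e^F\mu$ be volume forms of mass one, and suppose that $(\omega,\mu)$ satisfies* (HT). *Let $p>n$, and set*
$$
K=\int_X F_+^p\,e^F d\mu,\qquad B=\frac2\alpha\,(K+p^pA)^{1/p}.
$$
*Then the flow $\varphi_t$ of $\nu$ with $\varphi_0=0$ satisfies*
$$
-c_{n,p}B\le\varphi\le B\qquad\text{on }X\times[0,\infty).
$$
*As $t\to\infty$, it converges in $C^\infty(X)$ to a function $\varphi_\infty\in\mathcal H$ with $\mathrm{MA}(\varphi_\infty)=\nu$.*

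The $L^1\log^pL(\mu)$ norm of $e^F$ controls $K$. So Theorem 1 contains Han's main theorem [H, Theorem 1.1], which assumes in addition that $p>n+1$ and that $(\omega,\mathrm{MA}(0))$ satisfies (HT).

### Previous proofs

Two routes to this estimate are known.

*The parabolic route.* Han [H], building on Chen–Cheng [CC] and Zhao [Z], does not assume that the stationary equation is solvable. He introduces an auxiliary inverse Monge–Ampère flow and compares $\varphi$ with a fractional power of its solution. He then derives a Moser–Trudinger inequality and runs a De Giorgi iteration on tilted space-time sublevel sets.

*The elliptic route.* Yau's theorem [Y] provides $\psi$ with $\mathrm{MA}(\psi)=\nu$, and the maximum principle gives $\psi-\max\psi\le\varphi_t\le\psi-\min\psi$. It remains to bound $\operatorname{osc}\psi$. This is Kołodziej's estimate [K], in the uniform form of [DGG, §1.3] or [GL1, Theorem A]. Convergence of the flow is due to H.-D. Cao [C].

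The elliptic route already yields a uniform bound under the hypotheses of Theorem 1. Its difficulty lies in Yau's theorem and in the oscillation estimate, whose main proofs are as follows.

- The proofs in [K, DGG] use Monge–Ampère capacities.
- Guedj–Lu [GL1] use Bedford–Taylor theory for envelopes, a weighted energy estimate, and a weight defined by a differential equation. This is the simplest proof I know in this generality.
- Guo–Phong–Tong [GPT] use Yau's theorem, a fractional-power comparison, a Trudinger inequality and an iteration.
- Guedj–Lu [GL2] reduce the estimate to Yau's by solving two auxiliary equations. Yau's estimate involves the Sobolev constant of $\omega$, which is not among our data.

### What is new

The contribution of this paper is the proof. It rests on two observations.

1. The function $\min_{t\le T}(\varphi_t+\delta t)$ is an elliptic supersolution for a measure of mass less than one. This removes time from the problem.
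2. The flow of a volume form of mass less than one must rise. If the form is large enough on a sublevel set of a supersolution, the flow cannot cross the supersolution there. Stopping the flow gives a linear barrier.

Chebyshev's inequality and a geometric series finish the estimate. The only equation solved is the flow that appears in the theorem. Yau's theorem and the elliptic oscillation estimate are obtained as consequences, by letting $t\to\infty$.

Several ingredients are borrowed. Concentrating an auxiliary measure on a sublevel set comes from [GPT]. The comparison functions $\varepsilon u-a$ and the De Giorgi-type summation are familiar from the capacity method [K]. The Monge–Ampère energy is used to bound the maximum of an auxiliary flow from below in [CC, H]. Our supersolutions are a variant of the viscosity supersolutions of [EGZ].

Theorem 1 is proved in Section 3. Sections 4 and 5 give short proofs of the other two theorems of [H].

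## 2. The classical input

We use the standard regularity theory of the flow for fixed smooth data [C].

**(R1)** For any volume form $\sigma$ and any constant initial value, the flow has a unique smooth solution on $X\times[0,\infty)$. It satisfies $|\dot v|\le\max_X|\log(\mathrm{MA}(0)/\sigma)|$.

**(R2)** If this solution is bounded on $X\times[0,\infty)$, then the metrics $\omega_{v_t}$ are uniformly equivalent to $\omega$, and $v_t$ is bounded in every $C^k(X)$.

Neither fact contains a time-independent $L^\infty$ estimate. To make this clear, we recall how they are obtained. Put $\Delta_v=\operatorname{tr}_{\omega_v}dd^c$. The bound on $\dot v$ is the maximum principle for $(\partial_t-\Delta_v)\dot v=0$. The Aubin–Yau computation gives
$$
(\partial_t-\Delta_v)\log\operatorname{tr}_\omega\omega_v\le C_0\operatorname{tr}_{\omega_v}\omega,
$$
and hence
$$
(\partial_t-\Delta_v)\big(\log\operatorname{tr}_\omega\omega_v-(C_0+1)v\big)\le C-\operatorname{tr}_{\omega_v}\omega .
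$$
On any time interval where $v$ is bounded, the maximum principle and the bound on $\dot v$ therefore make $\omega_v$ uniformly equivalent to $\omega$. The Evans–Krylov and Schauder estimates then bound all derivatives, which gives (R2). On finite intervals $v$ is bounded because $\dot v$ is. So the short-time solution continues for all time, which gives (R1).

None of the constants in this section enters the bound in Theorem 1.

## 3. Proof of Theorem 1

### 3.1. A minimum principle

In this subsection $\nu$ is a volume form of arbitrary mass. Call $h\in C^0(X)$ a *$\nu$-supersolution* if
$$
w\in\mathcal H,\quad w\le h\text{ on }X,\quad w(x)=h(x)<0\qquad\Longrightarrow\qquad \mathrm{MA}(w)\le\nu\ \text{ at }x .
$$

**Lemma 2 (sliding).** *Let $h$ be a $\nu$-supersolution, and let $a\ge0$ and $0<\varepsilon\le1$. If $\nu\{h\le-a\}<\varepsilon^n$, then there is $u\in\mathcal H$ with*
$$
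\max u=0\qquad\text{and}\qquad \varepsilon u-a\le h .
$$

*Proof.* The set $\{h\le -a\}$ is compact and has $\nu$-measure less than $\varepsilon^n$. So we can choose a volume form $\sigma$ with
$$
\sigma(X)<1,\qquad \varepsilon^n\sigma>\nu\ \text{ on }\{h\le-a\}.
$$
Let $v_t$ be the flow of $\sigma$, started from a constant $v_0<0$ with $\varepsilon v_0-a<h$.

*The flow rises.* The energy
$$
E(v)=\frac1{(n+1)\int_X\omega^n}\sum_{j=0}^n\int_Xv\,\omega_v^j\wedge\omega^{n-j}
$$
is the average of $v$ against a probability measure, so $E(v)\le\max v$. Integration by parts and the inequality $ye^y\ge e^y-1$ give
$$
\frac d{dt}E(v_t)=\int_X\dot v_t\,\mathrm{MA}(v_t)=\int_X\dot v_te^{\dot v_t}d\sigma\ge\int_X(e^{\dot v_t}-1)\,d\sigma=1-\sigma(X)>0 .
$$
Hence there is a first time $\tau>0$ at which $\max v_\tau=0$.

*The flow does not cross $h$.* Put $w_t=\varepsilon v_t-a$. Then $\omega_{w_t}\ge\varepsilon\,\omega_{v_t}>0$. We claim that $w_t<h$ for all $t<\tau$.

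Otherwise there is a first time $t\in(0,\tau)$ at which $w_t$ touches $h$ from below, say at $x$. Since this is the first contact, $\dot v_t(x)\ge0$. Since $v_t<0$, we have $h(x)<-a\le 0$. Thus, at $x$,
$$
\mathrm{MA}(w_t)\ge\varepsilon^n\mathrm{MA}(v_t)=\varepsilon^ne^{\dot v_t}\sigma\ge\varepsilon^n\sigma>\nu .
$$
This contradicts the supersolution property, and the claim follows. Take $u=v_\tau$. ∎

Now fix $p>n$ and $B>0$, and consider the moment condition
$$
\int_X(\max u-u)^p\,d\nu\le B^p\qquad\text{for all }u\in\mathcal H. \tag{M}
$$

**Proposition 3 (minimum principle).** *Suppose that $\nu$ satisfies* (M), *and let $0<\varepsilon\le 1$. If $h$ is a $\nu$-supersolution with $\nu\{h\le0\}<\varepsilon^n$, then*
$$
h\ge-c_{n,p}\,B\,\varepsilon^{1-n/p}.
$$

*Proof.* Put $\varepsilon_k=2^{-k}\varepsilon$, $a_0=0$ and $a_{k+1}=a_k+2B\varepsilon_k^{1-n/p}$. We show by induction that $\nu\{h\le-a_k\}<\varepsilon_k^n$. The case $k=0$ is the hypothesis.

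Given the case $k$, Lemma 2 provides $u\in\mathcal H$ with $\max u=0$ and $\varepsilon_ku-a_k\le h$. By Chebyshev's inequality and (M),
$$
\nu\{h\le-a_{k+1}\}\le\nu\{-u\ge2B\varepsilon_k^{-n/p}\}\le2^{-p}\varepsilon_k^n<\varepsilon_{k+1}^n .
$$
The $a_k$ increase to $a_\infty=c_{n,p}B\varepsilon^{1-n/p}$. So the open set $\{h<-a_\infty\}$ has measure zero, and is therefore empty. ∎

### 3.2. The uniform estimate

Let $\mu,\nu,B,\varphi$ be as in Theorem 1.

*The moment condition.* For $y\ge0$ we have
$$
y^pe^F\le F_+^pe^F+p^pe^{2y}.
$$
Indeed, this is clear if $y\le F$, and otherwise it follows from $y^p\le p^pe^y$. Take $y=\frac\alpha2(\max u-u)$ and integrate against $\mu$. By (HT), the measure $\nu$ satisfies (M) with the stated $B$.

*The upper bound.* We have
$$
\frac d{dt}\int_X\varphi_t\,d\nu\le\int_X(e^{\dot\varphi_t}-1)\,d\nu=0 .
$$
So $\int\varphi_t\,d\nu\le0$. By Hölder's inequality and (M),
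$$
\max\varphi_t\le\int_X(\max\varphi_t-\varphi_t)\,d\nu\le B .
$$

*The lower bound.* Fix $T,\delta>0$ and consider the continuous function
$$
h(x)=\min_{0\le t\le T}\big(\varphi_t(x)+\delta t\big).
$$
We check that $h$ is an $e^{-\delta}\nu$-supersolution. Let $w\in\mathcal H$ satisfy $w\le h$ and $w(x)=h(x)<0$, and let $t$ attain the minimum defining $h(x)$. Since $\varphi_0=0$, we have $t>0$, and hence $\dot\varphi_t(x)\le-\delta$. The function $\varphi_t+\delta t-w$ is nonnegative and vanishes at $x$, so $\omega_w\le\omega_{\varphi_t}$ there. Thus, at $x$,
$$
\mathrm{MA}(w)\le \mathrm{MA}(\varphi_t)=e^{\dot\varphi_t}\nu\le e^{-\delta}\nu .
$$

The measure $e^{-\delta}\nu$ satisfies (M) and has total mass less than one. Proposition 3 with $\varepsilon=1$ gives $\varphi_T+\delta T\ge h\ge-c_{n,p}B$. Letting $\delta\to0$ gives $\varphi_T\ge-c_{n,p}B$. Since $T$ was arbitrary, the estimate is proved.

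### 3.3. Convergence

This step is a standard energy argument, as in [C]. Its constants may depend on the smooth data, but not on $t$.

Since $\varphi$ is bounded, (R2) applies. The density $\rho=e^{\dot\varphi}=\mathrm{MA}(\varphi)/\nu$ satisfies $\int\rho\,d\nu=1$ and $\dot\rho=\rho\,\Delta_\varphi\log\rho$. Therefore
$$
\frac d{dt}\int_X(\rho-1)^2d\nu=2\int_X(\rho-1)\,\Delta_\varphi\log\rho\ \mathrm{MA}(\varphi)=-2\int_X|\partial\rho|^2_{\omega_\varphi}\,d\nu\le-c\int_X(\rho-1)^2d\nu
$$
for some $c>0$. The last step uses $\omega_\varphi\le C\omega$ and the Poincaré inequality for the fixed pair $(\omega,\nu)$.

So $\rho-1$ decays exponentially in $L^2$. It is bounded in every Sobolev space $H^l$. The interpolation inequality $\|f\|_{H^l}^2\le C_l\|f\|_{L^2}\|f\|_{H^{2l}}$ and Sobolev embedding give exponential decay in every $C^k$. The same then holds for $\dot\varphi=\log\rho$.

Integrating in time, $\varphi_t$ converges in $C^\infty(X)$ to some $\varphi_\infty$. By (R2), $\varphi_\infty\in\mathcal H$. Since $\rho\to1$, we have $\mathrm{MA}(\varphi_\infty)=\nu$. This completes the proof of Theorem 1. ∎

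## 4. Diameter and volume bounds

Han obtains his geometric bounds from the Green function estimates of Guo–Phong–Song–Sturm [GPSS] and Guedj–Tô [GT]. We instead apply Proposition 3 to a Dirichlet eigenfunction. This gives a Faber–Krahn inequality, and the passage from there to volume bounds is classical [Car]. Under an entropy bound, the exponent below was obtained by Zhang–Zhang [ZZ] using Green functions.

**Theorem 4.** *Suppose that $\nu=\omega^n/\int_X\omega^n$ satisfies* (M) *with $p>n$, and put $\gamma=2np/(p-n)$. There is $b=b(n,p)>0$ such that*
$$
\nu(\mathbb B(x,r))\ge b\,(r/\sqrt B)^\gamma\quad\text{for } x\in X,\ 0<r\le\sqrt B,\qquad\text{and}\qquad \operatorname{diam}(X,\omega)\le2\sqrt B/b .
$$
*Here $\mathbb B(x,r)$ is the geodesic ball of $\omega$.*

*Proof.* Put $\kappa=\frac1n-\frac1p=\frac2\gamma$, and let $\Delta=2\operatorname{tr}_\omega dd^c$ be the Riemannian Laplacian.

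Let $D$ be a nonempty smoothly bounded open set with $\nu(\overline D)<2^{-n}$. Let $\Lambda>0$ be its first Dirichlet eigenvalue, with eigenfunction $f\ge0$ normalized by $\max f=1$. Set $h=-f/\Lambda$ on $\overline D$ and $h=\operatorname{dist}(\cdot,\overline D)$ elsewhere.

Suppose $w\in\mathcal H$ touches $h$ from below at a point where $h<0$. At that point $\Delta w\le\Delta h=f\le1$, so $\operatorname{tr}_\omega\omega_w\le2n$. The arithmetic–geometric mean inequality gives $\mathrm{MA}(w)\le2^n\nu$ there.

Thus $h$ is a $2^n\nu$-supersolution with $\{h\le0\}=\overline D$. The measure $2^n\nu$ satisfies (M) with constant $2B$. Proposition 3, with $\varepsilon$ decreasing to $2\nu(\overline D)^{1/n}$, yields
$$
\Lambda^{-1}\le4c_{n,p}B\,\nu(\overline D)^\kappa. \tag{1}
$$

Fix $x$, and let $V(r)$ be the $\nu$-measure of the closed ball of radius $r$ about $x$. Suppose $V(r)<2^{-n}$. Apply (1) to smoothly bounded neighbourhoods shrinking to this ball, and use $(r-\operatorname{dist}(x,\cdot))_+$ in the Rayleigh quotient. This gives
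$$
\tfrac14r^2\,V(r/2)\le4c_{n,p}B\,V(r)^{1+\kappa}.
$$
In terms of $q(r)=V(r)(\sqrt B/r)^\gamma$ and $c_1=2^{-\gamma-4}/c_{n,p}$, this reads $q(r)^{1+\kappa}\ge c_1q(r/2)$.

Let $Q=\inf_{0<r\le\sqrt B}q(r)$. It is positive because $\omega$ is smooth and $\gamma>2n$. For each $r\le\sqrt B$, either $q(r)\ge V(r)\ge2^{-n}$ or $q(r)^{1+\kappa}\ge c_1Q$. Taking the infimum over $r$ gives
$$
Q\ge b:=\min(2^{-n},c_1^{1/\kappa}).
$$
This is the volume bound for closed balls. It follows for open balls by exhaustion.

Finally, points spaced $2\sqrt B$ apart on a minimizing geodesic are the centres of disjoint open balls of radius $\sqrt B$. Each ball has measure at least $b$, so there are at most $1/b$ of them. This gives the diameter bound. ∎

## 5. Degenerating Calabi–Yau manifolds

We use the setting of [H]. Let $\pi:\mathcal X\to\mathbb D=\{|s|\le e^{-1}\}$ be a projective semistable degeneration, embedded in $\mathbb P^N\times\mathbb D$. For $s\neq0$, the fibre $X_s$ is a Calabi–Yau manifold of dimension $n$ and degree $d$. Let $\Omega$ be a relative holomorphic $n$-form that is nowhere zero off the central fibre and meromorphic along it.

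For a fixed integer $m>0$ and $s\ne0$, put
$$
\lambda=|\log|s||\ge1,\qquad\omega_s=\frac{\omega_{FS}|_{X_s}}{m\lambda}.
$$
Let $\eta_s$ and $\mu_s$ be the probability measures on $X_s$ proportional to $\omega_s^n$ and to $i^{n^2}\Omega\wedge\overline\Omega$. Let $\varphi_{s,t}$ be the flow of $\mu_s$ on $(X_s,\omega_s)$ starting from $0$. Put $\omega_{s,t}=\omega_s+dd^c\varphi_{s,t}$ and $\eta_{s,t}=\mathrm{MA}(\varphi_{s,t})$.

We use the same two integrability results as [H].

**(I1)** (J. Cao [JC, Proposition 1.1]; Y. Li [L, Theorem 1.3].) The pairs $(\omega_s,\eta_s)$ and $(\omega_s,\mu_s)$ satisfy (HT) with common constants $\alpha,A$ independent of $s$.

**(I2)** ([DGG, Proposition 2.5].) If $\psi\in\mathrm{PSH}(X_s,\omega_{FS}|_{X_s})$ and $\sup\psi=0$, then
$$
\int_{X_s} e^{-\psi/(nd)}\,d\eta_s\le(4n)^n\exp\Big(-\frac1n\int_{X_s}\psi\,d\eta_s\Big).
$$

**Theorem 5** ([H, Theorems 1.3 and 1.4]). *The following hold with constants independent of $s\ne0$ and $t\in[0,\infty]$.*

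1. *We have $|\varphi_{s,t}|\le C$. For each $s$, the flow converges smoothly to a solution of $\mathrm{MA}(\varphi_{s,\infty})=\mu_s$.*
2. *The pair $(\omega_{s,t},\eta_{s,t})$ satisfies* (HT) *with the same exponent $\alpha$ and a uniform constant $A'$.*
3. *We have $\operatorname{diam}(X_s,\omega_{s,t})\le C$. For every $\gamma>2n$ there is $c_\gamma>0$ such that each $\omega_{s,t}$-ball of radius $r\le1$ has $\eta_{s,t}$-measure at least $c_\gamma r^\gamma$.*
4. *The spaces $(X_s,\omega_{s,t})$ form a precompact family in the Gromov–Hausdorff topology.*

*Proof.* Part 1 is Theorem 1 with $F=0$, which applies by (I1).

For part 2, we first show that
$$
|\log(\mu_s/\eta_s)|\le C\lambda. \tag{2}
$$
Measure norms with the Kähler metric that $\mathcal X$ inherits from $\mathbb P^N\times\mathbb D$. On $X_s$ we have $|\Omega|=|d\pi\wedge\Omega|/|d\pi|$. Cover the central fibre by finitely many relatively compact charts in which $|z_i|<1$ and $\pi=z_0\cdots z_k$. In such a chart there are fixed exponents $e_i$ with
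$$
|d\pi\wedge\Omega|\asymp\prod_{i\le k}|z_i|^{e_i},\qquad|d\pi|\asymp\sum_{i\le k}|s/z_i|.
$$
Since $|s|\le|z_i|\le1$ for $i\le k$, we get $|\log|\Omega||\le C\lambda$. Outside these charts the same bound holds by compactness. Now (2) follows from $\mu_s/\eta_s=|\Omega|^2/\int|\Omega|^2d\eta_s$.

By (2) and (R1), $|\dot\varphi_{s,t}|\le C\lambda$. Enlarging $C$, we obtain
$$
\eta_{s,t}\le e^{C\lambda}\eta_s\qquad\text{for }t\in[0,\infty]. \tag{3}
$$

Let $u\in\mathrm{PSH}(X_s,\omega_s)$ with $\sup u=0$, and put $\beta=m/(nd)$. By (I1) and Jensen's inequality, $\int(-u)\,d\eta_s\le\alpha^{-1}\log A$. Applying (I2) to $\psi=m\lambda u$ and then using (3), we find
$$
\int_{X_s} e^{-\beta\lambda u}\,d\eta_{s,t}\le e^{C'\lambda}.
$$
If $\beta\lambda\ge\alpha$, Jensen's inequality gives
$$
\int_{X_s} e^{-\alpha u}\,d\eta_{s,t}\le\big(e^{C'\lambda}\big)^{\alpha/(\beta\lambda)}=e^{C'\alpha/\beta}.
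$$
If $\beta\lambda<\alpha$, then (3) and (I1) bound the same integral by $Ae^{C\alpha/\beta}$.

Now let $u'\in\mathrm{PSH}(X_s,\omega_{s,t})$. Apply these bounds to $u=u'+\varphi_{s,t}-\sup(u'+\varphi_{s,t})$. Since $\sup u'-u'\le-u+\operatorname{osc}\varphi_{s,t}$, part 2 follows from part 1.

By part 2 and the first step of §3.2 with $F=0$, the pair $(\omega_{s,t},\eta_{s,t})$ satisfies (M) for every $p>n$, with a constant $B\ge1$ independent of $s$ and $t$. The exponent $2np/(p-n)$ takes every value in $(2n,\infty)$. So Theorem 4 gives part 3.

By part 3, for $r\le1$ an $r$-separated subset of $(X_s,\omega_{s,t})$ has at most $c_\gamma^{-1}(2/r)^\gamma$ points. Together with the diameter bound, Gromov's precompactness theorem gives part 4. ∎

At $t=\infty$, part 3 recovers the upper diameter bound of Li–Tosatti [LT].
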